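\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,palatino,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\floatstyle{ruled}
\newfloat{program}{thp}{lop}
\floatname{program}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\title{\bf Approximating Non-Uniform Sparsest Cut\\ via Subspace Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Guruswami and Sinop on
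non-uniform sparsest cut. Let $\Phi^*$ be the optimal sparsity, and let
$\lambda_1\le\lambda_2\le\cdots$ be the generalized eigenvalues of the cost and
demand Laplacians. The theorem says that if $\lambda_{r+1}>(1+\eps)\Phi^*$, then
$\Phi^*$ can be approximated within a factor
$(1-(1+\eps)\Phi^*/\lambda_{r+1})^{-1}$ in time $2^{O(r+r/\eps)}\poly(n)$.
We obtain the same factor, deterministically, in time
$2^{O(r)}\poly(n,\log(1/\eps))$.

The original proof uses the Lasserre hierarchy, an optimal column selection
theorem and a special-purpose SDP solver. Ours uses none of these. We guess a
vector in an $r$-dimensional eigenspace, clip it to get a linear lower bound on
the separated demand, and solve a linear program. The guesses come from
repeatedly halving a cube, and a volume argument bounds their number.
\end{abstract}

\section{Introduction}

An instance of \textsc{Sparsest Cut} consists of a set $V$ of $n$ vertices and
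two weight functions $C,D:\binom V2\to\R_+$, the costs and the demands. For
$T\subseteq V$, write $C(T)$ and $D(T)$ for the total cost and demand of the
pairs separated by $T$. The task is to minimize the \emph{sparsity}
\[
\Phi_T=\frac{C(T)}{D(T)},
\]
taken to be $\infty$ when $D(T)=0$. The minimum is denoted by $\Phi^*$. The
problem is called \emph{uniform} when all demands are equal.

Let $\lambda_1\le\dots\le\lambda_m$ be the generalized eigenvalues of the two
Laplacians, as defined in Section~\ref{sec:prelim}. The smallest is at most
$\Phi^*$. Guruswami and Sinop~\cite{GS13} showed that the problem can be
approximated well if only a few of them lie below $\Phi^*$. We prove their main
result in the following form.

\begin{theorem}\label{thm:intro}
There is a deterministic algorithm that, given $C,D$, an integer $1\le r<m$ and
$0<\eps\le1$, runs in time $2^{O(r)}\poly(n,\log(1/\eps))$ and, whenever
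$(1+\eps)\Phi^*<\lambda_{r+1}$, finds a set $T$ with
\begin{equation}\label{eq:main}
\Phi_T\le\Phi^*\left(1-(1+\eps)\frac{\Phi^*}{\lambda_{r+1}}\right)^{-1}.
\end{equation}
\end{theorem}

Theorem~3.4 of~\cite{GS13} gives the bound~\eqref{eq:main} in time
$2^{O(r+r/\eps)}\poly(n)$. Values $\eps>1$ are covered by the case $\eps=1$, so
Theorem~\ref{thm:intro} contains that guarantee and removes $\eps$ from the
exponent. The trade-offs that~\cite{GS13} derives from it are recovered in
Corollary~\ref{cor:regimes}.

\subsection{Previous algorithms for sparsest cut}

Linear programming gives an $O(\log n)$ approximation~\cite{LR,LLR,AR}.
Semidefinite programming improves this to $O(\sqrt{\log n})$ for uniform
demands~\cite{ARV} and to $O(\sqrt{\log n}\log\log n)$ in general~\cite{ALN}.
For general demands, Trevisan~\cite{Tre} showed that a Cheeger-type
approximation would refute the Unique Games Conjecture.

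The proof in~\cite{GS13} rounds $O(r+r/\eps)$ levels of the Lasserre hierarchy.
It picks the edges to condition on by the column selection theorem
of~\cite{GS12a}, and gets its running time from the solver of~\cite{GS12b}.
Deshpande and Venkat~\cite{DV} use only the SDP with triangle inequalities. Their
algorithm runs in polynomial time, but has the weaker ratio
$r(1-\Phi^*/\lambda_{r+1})^{-2}$.

For uniform demands there is a simpler route. One enumerates the low
eigenspace~\cite{Kol,ABS} to find a set close to an optimal one, and then applies
the cut improvement algorithm of Andersen and Lang~\cite{AL}. This is described
in~\cite[Section~4]{GS13} and developed further in~\cite{AGS,DJRVZ}. Both
\cite{GS13} and~\cite{DJRVZ} point out that it does not cover general demands,
and for these we know of no earlier proof of~\eqref{eq:main} other than the
original.

\subsection{Overview of the Contributions}

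\paragraph{Main Contributions.}
We carry out enumeration and improvement for general demands. A cut $S$ is
represented by the vector $x\in\{-1,0,1\}^E$ of differences of $\one_S$ across
the demand edges. If $S$ is sparse, then $x$ is close to a known subspace $W$ of
dimension $r$. Let $d(y)$ be the distance from a vector $y$ to $\{-1,0,1\}^E$,
in the norm weighted by the demands. The proof has two steps.
\begin{enumerate}
\item Given any guess $y$, one linear program finds a cut that is as good as
  $S$, up to a loss of $\|x-y\|^2-d(y)^2$ in the denominator.
\item The term $-d(y)^2$ allows us to miss the projection of $x$ on $W$ by
  $d(y)$ at no cost. We therefore subdivide $W$ into cubes until each has radius
  at most about $d(y)$, where $y$ is its center. Only $2^{O(r)}$ cubes of each
  size need to be divided.
\end{enumerate}
The outside facts we need are the spectral theorem, the volume of a Euclidean
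ball, and polynomial-time algorithms for eigenvectors and linear programs.

\paragraph{Comparison with Earlier Techniques.}
Working with demand-weighted edge differences is an idea of~\cite{GS13}, and
Lemma~\ref{lem:spectral} is the analogue for a single cut of their Theorem~3.3.
They observe that direct enumeration is obstructed by the generalized
eigenvectors not being orthogonal. The edge differences of these eigenvectors
are orthonormal, however, and we never need to convert a guess into a nearby
vertex set. The analysis in~\cite{GS13} also bounds the integrality gap of the
Lasserre relaxation. Our algorithm is a different one and says nothing about
that relaxation.

Replacing the denominator by a linear lower bound is the idea behind the
algorithm of Andersen and Lang~\cite{AL}. Guessing a low-dimensional projection
and then solving a convex program appears in~\cite{Vav} and, for graphs of low
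threshold rank, in~\cite{AHRS}. Our subdivision is a truncated Whitney
decomposition~\cite{Whi}. Lemma~\ref{lem:count} is a robust relative of
Odlyzko's observation~\cite{Odl} that an $r$-dimensional subspace contains at
most $2^r$ sign vectors. An earlier robust version, with a bound of $2^{r^2}$,
is due to Chen, De, Servedio and Tan~\cite[Section~5.1]{CDST}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Weights.}
After scaling, all weights are non-negative integers, and $\poly(n)$ stands for
a polynomial in the length of the instance. We assume that some demand is
positive. If $\Phi^*=0$, then a connected component of the cost graph is an
optimal cut, so we also assume $\Phi^*>0$. Thus $C(S)\ge1$ for an optimal cut
$S$. Section~\ref{sec:alg} treats eigenvectors as exact, and
Section~\ref{sec:precision} removes this convention.

\paragraph{Edge Vectors.}
Let $E$ be the set of pairs with positive demand, each oriented arbitrarily, and
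let $\Delta=\sum_{e\in E}D_e$. On $\R^E$ we always use
\[
\ip ab=\sum_{e\in E}D_ea_eb_e,\qquad \|a\|^2=\ip aa,\qquad
\|a\|_\infty=\max_{e\in E}|a_e|.
\]
For $f\in\R^V$, define $\nabla f\in\R^E$ by $(\nabla f)_{(u,v)}=f_u-f_v$. Put
\[
Z=\{-1,0,1\}^E,\qquad d(y)=\min_{z\in Z}\|y-z\|.
\]
The minimum is attained by rounding each coordinate: $z_e=\sign(y_e)$ if
$|y_e|>\frac12$, and $z_e=0$ otherwise. For $S\subseteq V$, the vector
$x_S=\nabla\one_S$ lies in $Z$ and satisfies $\|x_S\|^2=D(S)$.

\paragraph{Laplacians.}
The Laplacians $L_C$ and $L_D$ are the symmetric matrices with
$f^TL_Cf=\sum_{u<v}C_{u,v}(f_u-f_v)^2$ and $f^TL_Df=\|\nabla f\|^2$. In
particular $\one_S^TL_C\one_S=C(S)$.

\paragraph{Generalized Eigenvalues.}
Let $m=\rank L_D$. As in~\cite{GS13}, for $1\le i\le m$,
\[
\lambda_i=\max_{U}\ \min_{f\in U,\ L_Df\ne0}\ \frac{f^TL_Cf}{f^TL_Df},
\]
where $U$ ranges over subspaces of $\R^V$ of codimension at most $i-1$.

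There is a basis $f_1,\dots,f_n$ of $\R^V$ that is orthogonal for both quadratic
forms. To get one, take a basis of $\ker(L_C+L_D)$, and on a complement of this
kernel diagonalize $L_D$ with respect to the inner product $L_C+L_D$. Scale and
order the basis so that $\nabla f_1,\dots,\nabla f_m$ are orthonormal, the values
$f_i^TL_Cf_i$ are non-decreasing for $i\le m$, and $\nabla f_i=0$ for $i>m$. Then
\[
f_i^TL_Cf_i=\lambda_i\qquad(1\le i\le m),
\]
because every admissible $U$ contains a nonzero vector of
$\spn(f_1,\dots,f_i)$, while $U=\spn(f_i,\dots,f_n)$ attains this value.

Since $\Phi^*>0$, no demand edge leaves a component of the cost graph, so
$\lambda_1>0$. Delete from $L_C-tL_D$ one row and the matching column for each
component of the cost graph. The determinant of what remains is a nonzero
integer polynomial in $t$ of size $\poly(n)$, and its roots are the $\lambda_i$.
Hence $|\log\lambda_i|\le\poly(n)$.

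\section{The Algorithm and Its Analysis}\label{sec:alg}

Algorithm~\ref{alg:main} lists a set of guesses with Algorithm~\ref{alg:guess}
and turns each of them into a cut with Algorithm~\ref{alg:round}. The
\emph{radius} of a cube is the distance from its center to a corner.

\begin{program}[H]
\caption{$T=\textsc{Round}(C,D,y)$. Analyzed in Theorem~\ref{thm:round}.}
\label{alg:round}
\textbf{Input:} Weights $C,D$ and a guess $y\in\R^E$.\\
\textbf{Output:} A set $T\subseteq V$.\\
\textbf{Procedure:}
\begin{enumerate}\itemsep=0pt
\item For each $e\in E$, let $s_e=\max\{-1,\min\{1,2y_e\}\}$.
\item Find an optimal $f\in\R^V$ for the linear program below. If it is
  infeasible, return $\emptyset$.
  \begin{equation}\label{eq:lp}
  \min\ \sum_{u<v}C_{u,v}|f_u-f_v|\quad\text{subject to}\quad\ip s{\nabla f}=1.
  \end{equation}
\item Return the sparsest of the sets $T_\tau=\{u:f_u>\tau\}$, $\tau\in\R$.
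\end{enumerate}
\end{program}

\begin{program}[H]
\caption{$Y=\textsc{Select-Guesses}(g_1,\dots,g_r,\gamma)$. Analyzed in
Theorem~\ref{thm:guess}.}
\label{alg:guess}
\textbf{Input:} Orthonormal vectors $g_1,\dots,g_r\in\R^E$ and a tolerance
$\gamma>0$.\\
\textbf{Output:} A finite subset $Y$ of $W=\spn(g_1,\dots,g_r)$.\\
\textbf{Procedure:}
\begin{enumerate}\itemsep=0pt
\item Start with the single cube
  $\{\sum_it_ig_i:|t_i|\le\Delta\text{ for all }i\}$.
\item While some cube has center $y$ and radius $\rho$ with
  $\rho^2>d(y)^2+\gamma$, split it into $2^r$ cubes of half the side length.
\item Return the centers of the final cubes.
\end{enumerate}
\end{program}

\begin{program}[H]
\caption{$T=\textsc{Approximate-SC}(C,D,r,\eps)$. Analyzed in
Theorem~\ref{thm:final}.}
\label{alg:main}
\textbf{Input:} Weights $C,D$, an integer $1\le r<m$, and $0<\eps\le1$.\\
\textbf{Output:} A set $T\subseteq V$.\\
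\textbf{Procedure:}
\begin{enumerate}\itemsep=0pt
\item Compute $f_1,\dots,f_r$ and $\lambda_{r+1}$.
\item Let $Y=\textsc{Select-Guesses}(\nabla f_1,\dots,\nabla f_r,\
  \eps/\lambda_{r+1})$.
\item Return the sparsest of the sets $\textsc{Round}(C,D,y)$, $y\in Y$.
\end{enumerate}
\end{program}

\subsection{Intuition Behind the Rounding}

The difficulty of \textsc{Sparsest Cut} lies in the absolute values in the
denominator $D(T)=\sum_eD_e|(x_T)_e|$. Any vector $s$ with $\|s\|_\infty\le1$
gives a linear lower bound $\ip s{x_T}\le D(T)$, and against a linear denominator
threshold rounding loses nothing.

\begin{claim}\label{clm:lp}
If $\|s\|_\infty\le1$ and $\ip s{x_S}>0$, then steps 2 and 3 of
Algorithm~\ref{alg:round} return a set $T$ with $\Phi_T\le C(S)/\ip s{x_S}$.
\end{claim}

\begin{proof}
The vector $\one_S/\ip s{x_S}$ is feasible for~\eqref{eq:lp}. The thresholds
$\tau$ for which $T_\tau$ separates $u$ from $v$ form an interval of length
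$|f_u-f_v|$. So the optimal $f$ satisfies
\[
\int C(T_\tau)\,d\tau=\sum_{u<v}C_{u,v}|f_u-f_v|\le\frac{C(S)}{\ip s{x_S}},
\qquad
\int D(T_\tau)\,d\tau=\sum_{e}D_e|(\nabla f)_e|\ge\ip s{\nabla f}=1.
\]
The second inequality shows that $\Phi_T$ is finite. Now integrate
$\Phi_T\,D(T_\tau)\le C(T_\tau)$ over $\tau$.
\end{proof}

The ideal choice is $s=x_S$ for an optimal cut $S$. We will only have an
approximation $y$ to $x_S$, and must build $s$ from it.

\subsection{Guess Based Linearization}

Doubling $y$ before clipping it makes the loss quadratic in the error of the
guess.

\begin{claim}\label{clm:clip}
Let $y\in\R^E$ and $s_e=\max\{-1,\min\{1,2y_e\}\}$. Then for every $x\in Z$,
\[
\ip sx\ \ge\ \|x\|^2-\|x-y\|^2+d(y)^2.
\]
\end{claim}

\begin{proof}
Let $z\in Z$ be the coordinatewise rounding of $y$. If $|y_e|\le\frac12$, then
$2y_e-s_e=0$ and $z_e=0$. Otherwise $s_e=z_e=\pm1$, and $2y_e-s_e$ has the sign
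of $z_e$. In both cases $(2y_e-s_e)x_e\le(2y_e-s_e)z_e=2y_ez_e-z_e^2$. Multiply
by $D_e$, sum over $e$ and rearrange to get
\[
\ip sx\ge2\ip yx-2\ip yz+\|z\|^2=\|x\|^2-\|x-y\|^2+\|z-y\|^2.\qedhere
\]
\end{proof}

Claims~\ref{clm:lp} and~\ref{clm:clip}, with $x=x_S$, give the guarantee of the
rounding.

\begin{theorem}\label{thm:round}
For all $y\in\R^E$ and $S\subseteq V$, the set $T=\textsc{Round}(C,D,y)$
satisfies
\[
\Phi_T\le\frac{C(S)}{D(S)-\bigl(\|x_S-y\|^2-d(y)^2\bigr)},
\]
provided that the denominator is positive.
\end{theorem}

\subsection{Choosing the Guesses}

It remains to find a guess for which $\|x_S-y\|^2-d(y)^2$ is small. The size of
a uniform net of the required accuracy would grow with $\lambda_{r+1}/\Phi^*$.
Algorithm~\ref{alg:guess} avoids this by refining only near $Z$, and the next
lemma shows that little of $W$ is near $Z$.

\begin{lemma}\label{lem:count}
Let $W\subseteq\R^E$ be a subspace of dimension $r$. Consider $r$-dimensional
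cubes of radius $\rho$ in $W$, with disjoint interiors, whose centers $y$ satisfy
$d(y)\le\rho$. There are at most $85^r$ of them.
\end{lemma}

\begin{proof}
All the centers lie in the set
\[
K=W\cap\{a+b:\ a,b\in\R^E,\ \|a\|_\infty\le1,\ \|b\|\le\rho\},
\]
which is compact, convex and symmetric, and has positive volume in $W$. Let
$y_1,\dots,y_k$ be centers at pairwise distance greater than $7\rho$, and choose
$z_i\in Z$ with $\|y_i-z_i\|\le\rho$.

The sets $y_i+\frac14K$ are pairwise disjoint. Otherwise $y_i-y_j\in\frac12K$
for some $i\ne j$, and so
\[
z_i-z_j=a+b\qquad\text{with}\quad\|a\|_\infty\le\tfrac12,\quad
\|b\|\le\tfrac12\rho+2\rho.
\]
Each $a_e+b_e$ is an integer and $|a_e|\le\frac12$, so $|a_e+b_e|\le2|b_e|$. This
gives $\|z_i-z_j\|\le5\rho$ and $\|y_i-y_j\|\le7\rho$, a contradiction. These $k$
disjoint sets lie in $\frac54K$, and comparing volumes gives $k\le5^r$.

Now take the family $y_1,\dots,y_k$ to be maximal. Then each cube lies in the
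ball of radius $8\rho$ in $W$ around some $y_i$. Such a ball has volume at most
$(2\pi e/r)^{r/2}(8\rho)^r$, and a cube has volume $(2\rho/\sqrt r)^r$. So each
ball holds at most $(32\pi e)^{r/2}\le17^r$ cubes, and there are at most
$5^r\cdot17^r$ in all.
\end{proof}

\begin{theorem}\label{thm:guess}
Algorithm~\ref{alg:guess} creates at most
$1+170^r\lceil\log_4(1+r\Delta^2/\gamma)\rceil$ cubes. For each $x\in Z$, with
orthogonal projection $p$ on $W$, its output contains a point $y$ with
\[
\|x-y\|^2-d(y)^2\le\|x-p\|^2+\gamma.
\]
\end{theorem}

\begin{proof}
A cube obtained by $j$ halvings has $\rho^2=4^{-j}r\Delta^2$, and it is split
only if $\rho^2>\gamma$ and $d(y)\le\rho$. The first condition leaves at most
$\lceil\log_4(1+r\Delta^2/\gamma)\rceil$ values of $j$. By the second and
Lemma~\ref{lem:count}, at most $85^r$ cubes are split for each $j$, and each
split creates $2^r$ cubes.

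Since $\|p\|\le\|x\|\le\sqrt\Delta\le\Delta$, the point $p$ lies in the initial
cube, and hence in a final cube. Let that cube have center $y$ and radius $\rho$.
It was not split, so
\[
\|x-y\|^2=\|x-p\|^2+\|p-y\|^2\le\|x-p\|^2+\rho^2\le\|x-p\|^2+d(y)^2+\gamma.
\qedhere
\]
\end{proof}

The spectrum enters only through the following bound.

\begin{lemma}\label{lem:spectral}
Let $0\le r<m$ and $S\subseteq V$, and let $p$ be the orthogonal projection of
$x_S$ on $\spn(\nabla f_1,\dots,\nabla f_r)$. Then
$\|x_S-p\|^2\le C(S)/\lambda_{r+1}$.
\end{lemma}

\begin{proof}
Write $\one_S=\sum_{i\le n}t_if_i$. Then $x_S-p=\sum_{r<i\le m}t_i\nabla f_i$,
and
\[
C(S)=\sum_{i\le n}t_i^2\,f_i^TL_Cf_i\ge\lambda_{r+1}\sum_{r<i\le m}t_i^2
=\lambda_{r+1}\|x_S-p\|^2.\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:final}
Algorithm~\ref{alg:main} runs in time $2^{O(r)}\poly(n,\log(1/\eps))$. If
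$(1+\eps)\Phi^*<\lambda_{r+1}$, its output satisfies~\eqref{eq:main}.
\end{theorem}

\begin{proof}
Here $\gamma=\eps/\lambda_{r+1}$. By Theorem~\ref{thm:guess} there are at most
$170^r(\poly(n)+\log(1/\eps))$ cubes. Each needs one evaluation of $d$ and at
most one linear program.

Let $S$ be an optimal cut, and recall that $C(S)\ge1$. By
Theorem~\ref{thm:guess} and Lemma~\ref{lem:spectral}, some $y\in Y$ has
\[
\|x_S-y\|^2-d(y)^2\le\frac{C(S)+\eps}{\lambda_{r+1}}
\le(1+\eps)\frac{C(S)}{\lambda_{r+1}}
=(1+\eps)\frac{\Phi^*}{\lambda_{r+1}}\,D(S).
\]
Theorem~\ref{thm:round}, applied to this $y$, gives~\eqref{eq:main}.
\end{proof}

The other forms of the result stated in~\cite{GS13} follow by choosing $\eps$.

\begin{corollary}\label{cor:regimes}
Let $1\le r\le m$ and $\delta,\eta\in(0,1)$. In time
$2^{O(r)}\poly(n,\log\frac1{\delta\eta})$ one can find a set $T$ such that:
\begin{itemize}\itemsep=0pt
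\item (Near optimal) If $\delta\le\frac12$ and $\Phi^*\le\frac12\delta\lambda_r$,
  then $\Phi_T\le(1+\delta)\Phi^*$.
\item (Constant factor) If $\Phi^*\le(1-\delta)\lambda_r$, then
  $\Phi_T\le\frac{1+\eta}\delta\Phi^*$.
\end{itemize}
In particular, in time $2^{O(r)}\poly(n)$ one finds $T$ with $\Phi_T\le2\Phi^*$
unless $\Phi^*\ge0.49\lambda_r$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:spectral} with $r=0$ gives $\lambda_1\le\Phi^*$, so either
hypothesis forces $r\ge2$. Apply Theorem~\ref{thm:final} with $r-1$ in place of
$r$ and $\eps=\delta\eta/2$. In the first case $\eps\le\frac14$, so
$1-(1+\eps)\delta/2\ge1/(1+\delta)$. In the second,
$1-(1+\eps)(1-\delta)\ge\delta(1-\eta/2)\ge\delta/(1+\eta)$. For the last
statement take $\delta=0.51$ and $\eta=0.02$.
\end{proof}

\section{Using Finite Precision}\label{sec:precision}

Irrational numbers occur only in $\gamma$ and in the centers of the cubes, as
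each $\rho^2$ is rational. The eigenvalues $\lambda_i$ and the vectors
$\nabla f_i$ can be computed to $b$ bits in time $\poly(n,b)$ by standard means:
isolate the roots of the polynomial from Section~\ref{sec:prelim}, and do linear
algebra over each field $\mathbb Q(\lambda_i)$.

Choose a rational $\gamma$ between $\eps/(4\lambda_{r+1})$ and
$\eps/(2\lambda_{r+1})$. In the splitting test and in \textsc{Round}, replace
each center $y$ by a rational vector $\tilde y$ such that
\[
\bigl|\,\|x-\tilde y\|^2-\|x-y\|^2\bigr|\le\gamma\qquad\text{for all }x\in Z.
\]
All these vectors have norm $O(\Delta\sqrt r)$, so $\poly(n,\log(1/\eps))$ bits
suffice. The displayed condition implies $d(y)^2\le d(\tilde y)^2+\gamma$. A cube
that is split therefore still has $\rho^2>\gamma$ and $d(y)\le\rho$, and the
count in Theorem~\ref{thm:guess} is unchanged. For the final cube containing $p$,
\[
\|x-\tilde y\|^2\le\|x-p\|^2+\rho^2+\gamma\le\|x-p\|^2+d(\tilde y)^2+2\gamma.
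\]
Theorem~\ref{thm:round} holds for every vector in $\R^E$, and
$2\gamma\le\eps/\lambda_{r+1}$. So the proof of Theorem~\ref{thm:final} applies
with $\tilde y$ in place of $y$.

\begin{thebibliography}{99}
\bibitem{AL} R.~Andersen and K.~J. Lang. An algorithm for improving graph
partitions. In \emph{SODA}, 2008.

\bibitem{AHRS} P.~Anderson, S.~B. Hopkins, A.~Rajaraman, and D.~Steurer. Faster
MAX-CUT on bounded threshold rank graphs. arXiv:2511.11499, 2025.

\bibitem{ABS} S.~Arora, B.~Barak, and D.~Steurer. Subexponential algorithms for
unique games and related problems. In \emph{FOCS}, 2010.

\bibitem{AGS} S.~Arora, R.~Ge, and A.~K. Sinop. Towards a better approximation
for sparsest cut? In \emph{FOCS}, 2013. arXiv:1304.3365.

\bibitem{ALN} S.~Arora, J.~R. Lee, and A.~Naor. Euclidean distortion and the
sparsest cut. \emph{J. Amer. Math. Soc.}, 21, 2008.

\bibitem{ARV} S.~Arora, S.~Rao, and U.~Vazirani. Expander flows, geometric
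embeddings and graph partitioning. \emph{J. ACM}, 56, 2009.

\bibitem{AR} Y.~Aumann and Y.~Rabani. An $O(\log k)$ approximate min-cut
max-flow theorem and approximation algorithm. \emph{SIAM J. Comput.}, 27, 1998.

\bibitem{CDST} X.~Chen, A.~De, R.~A. Servedio, and L.-Y. Tan. Boolean function
monotonicity testing requires (almost) $n^{1/2}$ non-adaptive queries. In
\emph{STOC}, 2015. arXiv:1412.5657.

\bibitem{DV} A.~Deshpande and R.~Venkat. Guruswami--Sinop rounding without
higher level Lasserre. In \emph{APPROX/RANDOM}, 2014. arXiv:1406.7279.

\bibitem{DJRVZ} T.~d'Orsi, C.~Jones, J.~Ruotolo, S.~Vadhan, and J.~Zhang.
Sparsest cut and eigenvalue multiplicities on low degree Abelian Cayley graphs.
arXiv:2412.17115, 2024.

\bibitem{GS12b} V.~Guruswami and A.~K. Sinop. Faster SDP hierarchy solvers for
local rounding algorithms. In \emph{FOCS}, 2012.

\bibitem{GS12a} V.~Guruswami and A.~K. Sinop. Optimal column-based low-rank
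matrix reconstruction. In \emph{SODA}, 2012.

\bibitem{GS13} V.~Guruswami and A.~K. Sinop. Approximating non-uniform sparsest
cut via generalized spectra. In \emph{SODA}, 2013. arXiv:1112.4109.

\bibitem{Kol} A.~Kolla. Spectral algorithms for unique games. In \emph{CCC},
2010.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems
and their use in designing approximation algorithms. \emph{J. ACM}, 46, 1999.

\bibitem{LLR} N.~Linial, E.~London, and Y.~Rabinovich. The geometry of graphs
and some of its algorithmic applications. \emph{Combinatorica}, 15, 1995.

\bibitem{Odl} A.~M. Odlyzko. On subspaces spanned by random selections of
$\pm1$ vectors. \emph{J. Combin. Theory Ser. A}, 47, 1988.

\bibitem{Tre} L.~Trevisan. Is Cheeger-type approximation possible for nonuniform
sparsest cut? arXiv:1303.2730, 2013.

\bibitem{Vav} S.~A. Vavasis. Approximation algorithms for indefinite quadratic
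programming. \emph{Math. Programming}, 57, 1992.

\bibitem{Whi} H.~Whitney. Analytic extensions of differentiable functions
defined in closed sets. \emph{Trans. Amer. Math. Soc.}, 36, 1934.
\end{thebibliography}

\end{document}
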